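\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Pw}{\mathcal P}
\newcommand{\Lie}{\mathcal L}

\begin{document}
\begin{frontmatter}

\title{Existence, Number and Normal Forms of Lagrangians for Systems of Ordinary Differential Equations of Even Order Four and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local multiplier problem of the calculus of variations is solved for systems of $m$ ordinary differential equations (ODEs) of any even order $2n\ge4$. The multipliers are the parallel symmetric forms of an explicit connection that satisfy $2n$ linear algebraic conditions. As a consequence, the multipliers of a variational system form a Jordan algebra, so any two Lagrangians generate a hierarchy. All spaces of multipliers that can occur are determined. For $m\ge2$, a variational system either has at most $m(m-1)/2+1$ independent Lagrangians or is point equivalent to $m$ copies of one linear self-adjoint equation. A general family of Lagrangians, built from envelopes and containing $2m$ arbitrary functions, gives all pairs with the same extremals whose Hessians have simple real relative spectrum. An example derived from the Dirac equation shows that the corresponding splitting can fail at a multiple eigenvalue.
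\end{abstract}

\end{frontmatter}

\section{Introduction}

Lagrangians with higher derivatives are used in field theory \cite{PUM} and in the study of Painlev\'e hierarchies \cite{CGK}. For a given model one would like to know whether a Lagrangian exists and, if so, what all the Lagrangians are.

Let $u(z)\in\R^m$, write $u_k=d^ku/dz^k$, and consider
\begin{equation}\label{sys}
u_N=F(z,u,u_1,\dots,u_{N-1}),\qquad N=2n .
\end{equation}
The multiplier problem asks for all $L(z,u,\dots,u_n)$ and matrices $B$ with
\begin{equation}\label{mult}
(-1)^nE(L)=B\,(u_N-F),\qquad E(L)=\sum_{k=0}^n(-D)^kL_{u_k},
\end{equation}
where $D$ is the total derivative. The case $N=2$ goes back to Helmholtz \cite{Helm} and Darboux \cite{Dar}. Douglas \cite{Dou} treated $N=m=2$.

For a single equation, Fels \cite{Fels} found existence criteria in order four, and Jur\'a\v s \cite{Jur} in orders six and eight. Doubrov and Zelenko \cite{DZ} related the problem to self-duality of the linearized equation, and Chan \cite{Chan} described the variational equations of every even order by integral formulas. Alfonso-Rodriguez and Choudhury \cite{Ran,CA} constructed families of Lagrangians with four arbitrary functions for orders four, six and eight. In all these scalar cases the multiplier is unique up to a constant factor \cite{Fels,Jur}.

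For systems uniqueness fails. The closest earlier work is the memoir of Anderson and Thompson \cite{AT}. They characterized variational systems by the existence of a closed two-form, and proved that for $N>2$ the multiplier depends on finitely many constants.

The present paper treats all $m\ge1$ and $n\ge2$. We show that nearly all the closure conditions on the two-form follow from self-adjointness of the linearized system along its solutions. The conditions that remain are preserved by matrix multiplication. This reveals the algebraic structure of the set of Lagrangians and leads to normal forms for systems with more than one.

Section \ref{sec:2} derives the existence criterion, the algebra of multipliers and the general families. Section \ref{sec:3} works out two examples. Section \ref{sec:4} compares the results with earlier ones, and Section \ref{sec:5} summarizes them. Three longer arguments are given in the appendices.

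\section{General classes of variational systems and their Lagrangians}\label{sec:2}

\subsection{Notation}

All functions are smooth, $n\ge2$, and $F$ is defined on an open box $U$. Normal forms are asserted near each point of $U$. A function has \emph{order} at most $k$ if it depends only on $z,u,\dots,u_k$.

Equation \eqref{mult} forces $B=L_{u_nu_n}$, and $B$ determines $L$ up to a total derivative. We allow singular $B$, so the multipliers form a vector space $\M$. The system is \emph{variational} if $\M$ contains an invertible matrix function.

Put $\partial_k^a=\partial/\partial u_k^a$ and $F_k=\partial F/\partial u_k$. Let $X$ be the vector field $D$ with $u_N$ replaced by $F$, and let $\theta_k=du_k-(Xu_k)\,dz$ for $k<N$. With $\partial^a_{-1}=0$,
\begin{equation}\label{comm}
[\partial_k^a,X]=\partial_{k-1}^a+\sum_b(F_k)^b_a\,\partial_{N-1}^b .
\end{equation}
The linearization of \eqref{sys} is $\ell=X^N-\sum_kF_kX^k$. On forms $X$ acts by the Lie derivative $\Lie_X$, also written as a prime. Thus $\theta_k=\theta_0^{(k)}$ and $\ell\theta_0=0$. Angle brackets denote the span, over functions, of the components of the enclosed forms.

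Define
\[
\Gamma=-\frac1NF_{N-1},\qquad \Gamma_c=\partial^c_{n+1}\Gamma,\qquad \nabla_0=X+\Gamma .
\]
Here $\nabla_0$ is the usual dynamical covariant derivative (see \cite{BCD}). Matching coefficients in
\begin{equation}\label{W}
\ell=\nabla_0^N+\frac12\sum_{k=2}^N\bigl(W_k\nabla_0^{N-k}+\nabla_0^{N-k}W_k\bigr)
\end{equation}
determines matrices $W_2,\dots,W_N$ one after another.

Next put $\nabla_{N-1,c}=\partial_{N-1}^c$ and $\nabla_{k-1,c}=[\nabla_{k,c},\nabla_0]$ for $1\le k<N$. Each of these operators is a vector field plus a matrix. By \eqref{comm}, the vector fields form a frame together with $X$. The operators $\nabla_0,\nabla_{k,c}$ therefore define a linear connection $\nabla$ on $U\times\R^m$. A bilinear form preserved by two such operators is preserved by their commutator. Hence $B$ is parallel if and only if
\begin{equation}\label{par}
\partial^c_{N-1}B=0\ \text{ for all }c,\qquad XB=B\Gamma+\Gamma^TB .
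\end{equation}

Finally, give $u_{n+j}$ the weight $j$ for $j\ge1$. Let $\Pw_w$ consist of the polynomials in these variables of weight at most $w$, with coefficients of order at most $n$. Set $\Pw_w=0$ for $w<0$. Then
\[
D\Pw_w\subset\Pw_{w+1},\qquad \partial_k^a\Pw_w\subset\Pw_{w+n-k}.
\]
In particular $E(L)\in\Pw_n$, so a variational system has $F\in\Pw_n$. This polynomial condition is well known \cite{AD}. It implies $X\Pw_w\subset\Pw_{w+1}$ and $F_k\in\Pw_{N-k}$.

\subsection{The existence criterion}

\begin{theorem}\label{T1}
Let $F\in\Pw_n$. A symmetric matrix function $B$ is a multiplier of \eqref{sys} if and only if
\begin{enumerate}
\item[(i)] $\nabla B=0$;
\item[(ii)] $BW_k=(-1)^kW_k^TB$ for $k=2,\dots,N$;
\item[(iii)] $(B\Gamma_c)_{ab}$ is symmetric in $a,b,c$.
\end{enumerate}
\end{theorem}

We use the two-form criterion of \cite{AT}. We include a proof because singular multipliers are needed later.

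\begin{lemma}\label{L1}
Let $\sigma$ be a closed two-form on $U$ with $i_X\sigma=0$ and $\sigma(\partial_i^a,\partial_j^b)=0$ for $i,j\ge n$. Then $\sigma=d\Theta$ for some $\Theta\in\langle dz,\theta_0,\dots,\theta_{n-1}\rangle$. For any such $\Theta$, the function $L=\Theta(X)$ satisfies \eqref{mult} with $B_{ab}=-\sigma(\partial_{n-1}^a,\partial_n^b)$.
\end{lemma}

\begin{proof}
A primitive of $\sigma$ is closed on each level set of $(z,u,\dots,u_{n-1})$. Subtracting an exact form makes it vanish on these sets, so that $\Theta=L\,dz+\sum_{k<n}p_k^T\theta_k$. The equation $i_Xd\Theta=0$ reads
\[
L_{u_k}=Xp_k+p_{k-1},
\]
where $p_k=0$ for $k<0$ and $k\ge n$. So $L$ has order at most $n$, $p_{n-1}=L_{u_n}$, and $\sum_k(-X)^kL_{u_k}=0$. Thus $(-1)^nE(L)$ vanishes at $u_N=F$. It is affine in $u_N$ with coefficient $L_{u_nu_n}$, which gives \eqref{mult}. Lastly, $d\Theta(\partial_{n-1}^a,\partial_n^b)=-\partial_n^b\partial_n^aL$.
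\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: self-adjointness.} Let $\dagger$ denote the formal adjoint, with $X^\dagger=-X$. The coefficient of $X^{N-1}$ in $\ell^\dagger B-B\ell$ is $N(XB-B\Gamma-\Gamma^TB)$. When it vanishes, $\nabla_0^\dagger B=-B\nabla_0$, and \eqref{W} gives
\[
\ell^\dagger B-B\ell=\frac12\sum_k\bigl(Z_k\nabla_0^{N-k}+(-\nabla_0^\dagger)^{N-k}Z_k\bigr),\qquad Z_k=(-1)^kW_k^TB-BW_k .
\]
The first nonzero $Z_k$ would be the leading coefficient. So $B\ell$ is self-adjoint exactly when (ii) and the second equation of \eqref{par} hold.

\emph{Step 2: necessity.} The linearization of $(-1)^nE(L)$ is the self-adjoint operator $\sum_{i,j}(-1)^{n+i}D^i\circ L_{u_iu_j}D^j$. Along solutions it equals $B\ell$. Since $B$ has order at most $n<N-1$, conditions (i) and (ii) follow. Comparing coefficients of $D^{N-1}$ gives
\[
NB\Gamma=nDB+L_{u_nu_{n-1}}-L_{u_{n-1}u_n}.
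\]
Hence $2(B\Gamma_c)_{ab}=\partial_n^a\partial_n^b\partial_n^cL$, which proves (iii).

\emph{Step 3: an invariant two-form.} Now assume (i)--(iii). Suppose $B$ has order at most $q$, where $n<q\le N-2$. Apply $\partial^c_{q+1}$ to the second equation of \eqref{par}. As $\Gamma\in\Pw_1$, we get $\partial^c_qB=0$. So $B$ has order at most $n$. Applying $\partial^c_{n+1}$ and using (iii), we find that $\partial_n^cB_{ab}=2(B\Gamma_c)_{ab}$ is totally symmetric.

Write $K=(-1)^nB\ell=\sum_kK_kX^k$, so that $K_k\in\Pw_{N-k}$. Since $K=K^\dagger$, the Lagrange identity is
\begin{equation}\label{lag}
v^TKw-w^TKv=X\sum_{i+j\le N-1}(X^iv)^Ta_{ij}X^jw,
\end{equation}
with $a_{ij}=\sum_{p\ge i}(-1)^p\binom piX^{p-i}K_{p+j+1}$. In particular
\begin{equation}\label{a}
a_{ij}\in\Pw_{N-1-i-j},\qquad a_{i,N-1-i}=(-1)^{n+i}B .
\end{equation}
A bilinear expression whose $X$-derivative vanishes for all $v,w$ is zero, as one sees by taking $v$ of small support. So the sum in \eqref{lag} is unique, and it is skew in $v,w$. Define the two-form
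\[
\sigma_B(Y,\tilde Y)=\sum_{i,j}\theta_i(Y)^Ta_{ij}\,\theta_j(\tilde Y).
\]
Clearly $i_X\sigma_B=0$. If $Y$ commutes with $X$, then $\theta_i(Y)=X^i\theta_0(Y)$ and $\ell\,\theta_0(Y)=0$. Such fields span every tangent space, so \eqref{lag} gives $\Lie_X\sigma_B=0$.

\emph{Step 4: the form is closed.} The form $\Omega=d\sigma_B$ satisfies $i_X\Omega=0$ and $\Lie_X\Omega=0$. Its components are
\[
\Omega^{abc}_{ijk}=\Omega(\partial_i^a,\partial_j^b,\partial_k^c)=\partial_i^a(a_{jk})_{bc}+\partial_j^b(a_{ki})_{ca}+\partial_k^c(a_{ij})_{ab}.
\]
By \eqref{a} they lie in $\Pw_{3n-1-i-j-k}$, so they vanish for $i+j+k\ge3n$. Moreover
\[
\Omega^{abc}_{n-1,n,n}=(-1)^n(\partial_n^bB_{ca}-\partial_n^cB_{ab})=0 .
\]
Suppose $\Omega\ne0$, and let $d\le3n-1$ be the largest index sum of a component that is not identically zero. Evaluate $\Lie_X\Omega=0$ at indices with $i+j+k=d+1$. The terms of \eqref{comm} that contain $F$ do not lower the index sum, so they drop out. What remains is
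\[
\Omega^{abc}_{i-1,j,k}+\Omega^{abc}_{i,j-1,k}+\Omega^{abc}_{i,j,k-1}=0 .
\]
By Lemma \ref{LA} in \ref{app:A}, all components of index sum $d$ vanish, a contradiction. Hence $d\sigma_B=0$. Since $a_{n-1,n}=-B$, Lemma \ref{L1} finishes the proof.
\end{proof}

The proof constructs $L$ from $B$ by quadratures. It also shows that $\sigma_B$ is closed for every $B\in\M$. By (i), a multiplier is determined by its value at one point, so $\dim\M\le\mu:=m(m+1)/2$.

The standard prolongation argument turns Theorem \ref{T1} into a test that needs no integration. Take the linear conditions (ii), (iii) and $BR+R^TB=0$, where $R$ runs over the curvature matrices of $\nabla$. Add their covariant derivatives up to order $j$, and let $\mathcal N_j(x)$ be the space of symmetric solutions at $x\in U$. On an open dense set, $\mathcal N_0\supset\dots\supset\mathcal N_{\mu+1}$ have locally constant dimensions. There $\mathcal N_j=\mathcal N_{j+1}$ for some $j\le\mu$, so $\mathcal N_j=\mathcal N_\mu$ is a flat parallel subbundle. Near such a point $x$, \emph{the system is variational exactly when $F\in\Pw_n$ and $\mathcal N_\mu(x)$ contains an invertible matrix.}

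\subsection{Lagrangian hierarchies}

From now on the system is variational, and $H$ is a fixed invertible multiplier. Put $A^*=H^{-1}A^TH$. Let $\A$ be the set of parallel endomorphism fields that commute with all $W_k$ and $\Gamma_c$, and let $\A^+=\{A\in\A:A^*=A\}$.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(a)] $\A$ is a unital associative algebra closed under $*$, and $\M=H\A^+$. In particular, if $B_1,B_2\in\M$, then
\[
B_1H^{-1}B_2+B_2H^{-1}B_1\in\M,\qquad H(H^{-1}B_1)^j\in\M\quad(j\ge0).
\]
\item[(b)] Fix $n\ge2$ and a constant invertible symmetric matrix $H_0$. A space of matrices containing $H_0$ is the set of values of $\M$ at a point, for some system \eqref{sys}, if and only if it equals
\[
\{H_0A:\ A^*=A,\ AS=SA\text{ for all }S\in\mathcal S\}
\]
for some linear space $\mathcal S$ of matrices closed under the $H_0$-adjoint $*$.
\end{enumerate}
\end{theorem}

\begin{proof}
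(a) Theorem \ref{T1} applied to $H$ gives $\nabla H=0$, $W_k^*=(-1)^kW_k$ and $\Gamma_c^*=\Gamma_c$. So $\A$ is closed under $*$, and it is clearly closed under products.

Let $B=HA$ with $A=A^*$. Condition (i) says that $A$ is parallel. Condition (ii) reads $HAW_k=HW_kA$. The tensor $(B\Gamma_c)_{ab}=\sum_eA^e_a(H\Gamma_c)_{eb}$ is always symmetric in $b,c$. It is symmetric in $a,b$ exactly when $A\Gamma_c$ is self-adjoint, that is, when $A\Gamma_c=\Gamma_cA$. Thus $B\in\M$ if and only if $A\in\A$.

(b) Given a system and a point $x$, let $\mathcal S$ be spanned by the holonomy matrices at $x$ and the parallel transports to $x$ of all values of $W_k$ and $\Gamma_c$. The values of $\A$ at $x$ form the commutant of $\mathcal S$. Parallel transport preserves $H$, so $\mathcal S$ is closed under $*$.

Conversely, choose bases $S_j$ and $C_j$ of the self-adjoint and skew-adjoint parts of $\mathcal S$. Put $S=\sum z^jS_j$, $C=\sum z^jC_j$ and
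\[
L=\tfrac12\bigl(u_n^TH_0u_n+u^TH_0Cu_1+u^TH_0Su\bigr).
\]
Then $\Gamma=0$, the connection is trivial, $W_{N-1}=(-1)^nC$, $W_N=(-1)^nS$, and the other $W_k$ vanish. So $\A$ is the commutant of $\mathcal S$.
\end{proof}

\begin{corollary}\label{C1}
Either $\dim\M=m(m+1)/2$ or $\dim\M\le m(m-1)/2+1$. If some multiplier is positive definite, the possible values of $\dim\M$ are exactly
\[
\sum_i\Bigl(k_i+f_i\frac{k_i(k_i-1)}2\Bigr),\qquad\text{where }\ \sum_if_ik_id_i=m,
\]
$f_i\in\{1,2,4\}$, and $k_i,d_i$ are positive integers. In particular the value $m(m-1)/2+1$ is attained.
\end{corollary}

\begin{proof}
If $\mathcal S$ consists of scalars, the dimension is maximal. Otherwise it contains a nonscalar $S=\pm S^*$. Choose $v$ with $v$ and $Sv$ independent. Every multiplier satisfies $(Sv)^TBw=\pm v^TBSw$ at $x$, for all $w$. This condition on $B$ is trivial only if the symmetric products satisfy $(Sv)\cdot w=\pm v\cdot Sw$, which forces $w\in\R v$. So there are at least $m-1$ independent conditions.

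For definite $H$ we use the structure theorem for real matrix algebras closed under transposition. Such a unital algebra is $\bigoplus_iM_{k_i}(\mathbb F_i)$ acting on $\bigoplus_i(\mathbb F_i^{k_i})^{d_i}$, where $\mathbb F_i=\R,\mathbb C$ or $\mathbb H$ has dimension $f_i$. The self-adjoint elements are the Hermitian matrices, which gives the formula. Each such algebra is the commutant of its own commutant, so it occurs by Theorem \ref{T2}(b).
\end{proof}

For example, five equations with a definite Lagrangian can have $1,\dots,9$, $11$ or $15$ independent Lagrangians, and no other number.

\subsection{Splitting of Lagrangians}

Let $P=P^2\in\A^+$ have rank $r\ge1$. Let $\alpha$ and $\beta$ be columns of one-forms giving bases of $\langle P\theta_0\rangle$ and $\langle(1-P)\theta_0\rangle$. Then $dz$ and the $\alpha^{(k)},\beta^{(k)}$ with $k<N$ form a coframe. Put $I_k=\langle\alpha,\dots,\alpha^{(k)}\rangle$ and $I=I_{N-1}$. By \eqref{W}, $P$ commutes with $\ell$. So $\ell(P\theta_0)=0$, and $I$ is invariant under $\Lie_X$.

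We have $v^THP\ell w=(Pv)^TH\ell(Pw)$. By uniqueness in \eqref{lag}, the closed form $\sigma=\sigma_{HP}$ arises from $\sigma_H$ by replacing $\theta_0$ with $P\theta_0$. Therefore
\begin{equation}\label{sig}
\sigma=\sum_{i+j\le N-1}\alpha^{(i)T}\wedge b_{ij}\,\alpha^{(j)},\qquad\det b_{i,N-1-i}\ne0,
\end{equation}
since $H$ is nondegenerate on the image of $P$. The kernel of $\sigma$ is the annihilator of $I$, so $I$ is integrable. The next lemma is proved in \ref{app:B}.

\begin{lemma}\label{LB}
There is a unique $r\times r$ matrix $T$ of one-forms in $\langle dz,\beta\rangle$ with $d\alpha\equiv T\wedge\alpha'\pmod\alpha$. It satisfies $T(X)=1$.
\end{lemma}

For functions $t\in\R$ and $y\in\R^r$ with $Dt\ne0$, write $y_0=y$ and $y_{k+1}=Dy_k/Dt$.

\begin{theorem}\label{T3}
Suppose $T=\tau\cdot1$ for a single one-form $\tau$. Then the multiplier $HP$ has a Lagrangian
\begin{equation}\label{piece}
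\Lambda(t,y,y_1,\dots,y_n)\,Dt,\qquad\det\Lambda_{y_ny_n}\ne0,
\end{equation}
with $\langle dy-y_1dt\rangle=\langle\alpha\rangle$. More precisely:
\begin{enumerate}
\item[(a)] If $r=1$, the hypothesis always holds. One may take $y=\varphi(t,z,u)$, where $t(z,u,u_1)$ is a simple root of the envelope equation
\begin{equation}\label{env}
\varphi_z(t,z,u)+\varphi_u(t,z,u)\,u_1=0 .
\end{equation}
\item[(b)] If $r\ge2$, then $t$ and $y$ can be taken to be functions of $(z,u)$. The hypothesis is necessary for such a representation.
\item[(c)] If $P$ depends only on $(z,u)$, the hypothesis holds, and one may take $t=z$ and $y=y(z,u)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first find $t$ and $y$ in each case.

(a) Here $\alpha\wedge d\alpha=\alpha\wedge\tau\wedge\alpha'\ne0$ and $\alpha\wedge(d\alpha)^2=0$. By Pfaff's theorem \cite{EDS}, $\langle\alpha\rangle=\langle dy-y_1dt\rangle$ for three functions with $\langle dt,dy,dy_1\rangle=\langle\alpha,\tau,\alpha'\rangle$. These functions have order at most one. Replacing $(t,y)$ by $(t+sy_1,\,y+sy_1^2/2)$ with a generic constant $s$, we arrange that $dt$ has nonzero components along both $\tau$ and $\alpha'$.

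Then $Dt\ne0$, and $dt,dz,du$ are independent and span a space containing $dy$. So $y=\varphi(t,z,u)$ and
\[
dy-y_1dt=(\varphi_t-y_1)\,dt+(\varphi_z+\varphi_uu_1)\,dz+\varphi_u\theta_0 .
\]
This form is a nonzero element of $\langle\theta_0\rangle$. Hence $y_1=\varphi_t$, equation \eqref{env} holds, and $\varphi_u\ne0$. Differentiating \eqref{env} with respect to $u_1$ shows that the root is simple.

(b) Differentiating $d\alpha\equiv\tau\wedge\alpha'$ gives $d\tau\wedge\alpha'\equiv0$ modulo $(\alpha,\tau)$. So, modulo these forms, $d\tau$ vanishes if $r\ge3$ and is a multiple of $\alpha'^1\wedge\alpha'^2$ if $r=2$. Since $\tau\in\langle dz,du\rangle$, we also have $d\tau\equiv0$ modulo $(dz,du)$, and that multiple is zero. By Frobenius, $\langle\alpha,\tau\rangle=\langle dt,dy\rangle$ for functions of $(z,u)$ with $Dt\ne0$. The forms in this span that annihilate $X$ make up $\langle\alpha\rangle=\langle dy-y_1dt\rangle$.

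Conversely, if $\alpha=dy-y_1dt$ with $t=t(z,u)$, then $d\alpha=(dt/Dt)\wedge\alpha'$, so $T$ is scalar.

(c) Take $\alpha=p(z,u)\theta_0$. Then $d\alpha=dp\wedge\theta_0+dz\wedge p\,\theta_1$, and comparing the terms containing $\theta_1$ gives $T=dz\cdot1$. Apply Frobenius to $\langle\alpha,dz\rangle$.

It remains to find $\Lambda$. On $U$ put $y_N=Xy_{N-1}/Xt$ and $\eta_k=dy_k-y_{k+1}dt$. Since $\eta_k'=(Xt)\eta_{k+1}$, we have $\langle\eta_0,\dots,\eta_k\rangle=I_k$. So $\pi=(t,y,\dots,y_{N-1})$ is a submersion. Integrability of $I$ gives $dt\wedge dy_N\equiv0$ modulo $I$, that is,
\[
y_N=f(t,y,\dots,y_{N-1}).
\]
The fibers of $\pi$ are tangent to the kernel of $\sigma$, so $\sigma$ descends to this system of $r$ equations. By \eqref{sig} and Lemma \ref{L1}, it has a primitive $\Lambda\,dt+\sum_{k<n}p_k^T\eta_k$ with $\Lambda$ nondegenerate of order $n$. The pullback of this primitive lies in $\langle dz,\theta_0,\dots,\theta_{n-1}\rangle$, because $t$ has order at most $1\le n-1$. A second use of Lemma \ref{L1} shows that $\Lambda\,Dt$ has multiplier $HP$.
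\end{proof}

Suppose that $F_{N-1}$ has order at most one, as it does for all Lagrangians $\frac12u_n^TH(z,u)u_n+V(z,u,\dots,u_{n-1})$. The descent in Step 3 then shows that every multiplier depends only on $(z,u)$. If $H$ is definite and $\dim\M>1$, then $\A^+$ contains a projector $P\ne0,1$. Part (c), applied to $P$ and $1-P$, shows that \emph{the system decouples under a change of dependent variables.}

\subsection{Two complete normal forms}

Elements of $\A$ are parallel, so their eigenvalues are constant.

\begin{theorem}\label{T4}
Let $B\in\M$, and suppose that $H^{-1}B$ has $m$ distinct real eigenvalues $\lambda_i$. Up to total derivatives, the Lagrangians for $H$ and $B$ are the members $c_i=1$ and $c_i=\lambda_i$ of a family
\begin{equation}\label{fam}
L=\sum_{i=1}^mc_i\,\Lambda_i(t_i,y^i,y^i_1,\dots,y^i_n)\,Dt_i,\qquad y^i=\varphi_i(t_i,z,u).
\end{equation}
Here $t_i$ is a simple root of \eqref{env} for $\varphi_i$ with $Dt_i\ne0$, the row vectors $p_i=\partial_u\varphi_i(t_i,z,u)$ are independent, and each $\Lambda_i$ is a nondegenerate scalar Lagrangian.

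Conversely, for any such $\varphi_i$ and $\Lambda_i$, all members of \eqref{fam} with nonzero constants $c_i$ are nondegenerate Lagrangians of one system \eqref{sys}.
\end{theorem}

\begin{proof}
The spectral projectors $P_i$ of $H^{-1}B$ are polynomials in it with constant coefficients. By Theorem \ref{T2} they lie in $\A^+$. Apply Theorem \ref{T3}(a) to each term of $H=\sum HP_i$ and $B=\sum\lambda_iHP_i$.

Conversely, \eqref{env} gives $y_1^i=\partial_t\varphi_i$ and $dy^i-y_1^idt_i=p_i\theta_0$. Thus $y_k^i$ has order $k$ for $k\ge1$. Repeated Lie differentiation along $D/Dt_i$ gives $\partial y_k^i/\partial u_k=(Dt_i)^{-k}p_i$ for $k\ge2$. A variation $\delta u$ changes $y^i$ at fixed $t_i$ by $p_i\,\delta u$, so
\[
E(\Lambda_iDt_i)=Dt_i\,E(\Lambda_i)\,p_i^T,
\]
where $E(\Lambda_i)$ is computed in the variables $(t_i,y^i)$. The $m$ equations $E(\Lambda_i)=0$ can therefore be solved for $u_N$. Each $\Lambda_iDt_i$ satisfies \eqref{mult} for the resulting system, with multiplier $(\partial^2\Lambda_i/\partial(y^i_n)^2)(Dt_i)^{1-N}p_i^Tp_i$.
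\end{proof}

The second normal form concerns the largest possible $\M$. Its proof is in \ref{app:C}.

\begin{theorem}\label{T5}
Let $m\ge2$. A variational system locally has $m(m+1)/2$ independent multipliers if and only if a point transformation $(z,u)\mapsto(t,y)$ takes it to $m$ copies of one scalar linear self-adjoint equation.
\end{theorem}

These results cover every pair of equations with a definite Lagrangian. Either the multiplier is unique up to a constant, or the Lagrangians are exactly a family \eqref{fam}, or the system consists of two copies of a linear equation.

\section{Two systems with several Lagrangians}\label{sec:3}

\subsection{A sixth-order member of the envelope family}

Take $n=3$, $u=(v,w)$ and $\varphi_1=\varphi_2=zt^2/2+vt+w$. The roots of \eqref{env} are
\[
t_\pm=-v_1\pm R,\qquad R=\sqrt{v_1^2-2w_1}.
\]
Work where $R>0$ and $Dt_\pm\ne0$. Then $y_1^\pm=zt_\pm+v$ and $y_2^\pm=z\pm R/Dt_\pm$. With $\Lambda_\pm=\frac12y_3^2$, formula \eqref{fam} becomes
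\begin{equation}\label{ex}
L=\sum_\pm\frac{c_\pm}{2Dt_\pm}\Bigl[1\pm D\Bigl(\frac R{Dt_\pm}\Bigr)\Bigr]^2 .
\end{equation}
A curve $u(z)$ is a one-parameter family of parabolas in the $(t,y)$ plane. It is an extremal exactly when both envelopes are graphs of polynomials of degree at most five.

The two rank-one multipliers correspond to the forms $\frac12t_\pm^2dz+t_\pm dv+dw$. At a fixed point $(z,v,w)$, each sweeps out an arc of a conic as the slopes vary. By contrast, a form $dy-y_1dt$ with $t,y$ functions of $(z,u)$ stays in a fixed plane. For a system as in Theorem \ref{T5} all rank-one multipliers are of the latter kind. Hence $\dim\M=2$, and \eqref{ex} gives all the Lagrangians.

Choose $c_\pm$ so that $H$ is definite. By the structure theorem used in Corollary \ref{C1}, $\A=\R\oplus\R$. If the system decoupled in some coordinates, the coordinate projectors would lie in $\A$, and so would be the two projectors just found. The conic excludes this. Thus no point transformation decouples the system.

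\subsection{A Lagrangian that does not split}

Take any $n\ge2$ and $u=(\xi,v,w)$ with $\xi_1>0$. Define $\psi_k$ for all integers $k$ by
\begin{equation}\label{rec}
\psi_0=v,\qquad\psi_{-1}=w,\qquad D\psi_k=\psi_{k+1}+\xi_1\psi_{k-1}.
\end{equation}
This is the recursion obeyed along the curve $\xi(z)$ by the derivatives of a solution of the Dirac system $v_\xi=w$, $w_z=v$. For $k\ge0$, both $\psi_k$ and $\psi_{-k-1}$ have order $k$. Put
\[
L_1=\tfrac12\sum_{k=\pm n}(\psi_k^2+\xi_1\psi_{k-1}^2),\qquad L_2=\tfrac12\xi_n^2 .
\]

For any variation, $\chi_k=\delta\psi_k-\psi_{k-1}\delta\xi$ obeys the recursion in \eqref{rec}. With $Q_{j,k}=\psi_j\chi_k+\xi_1\psi_{j-1}\chi_{k-1}$ we find
\begin{align*}
D(\psi_j\chi_k)&=Q_{j+1,k}+Q_{j,k+1},\\
\tfrac12\delta(\psi_k^2+\xi_1\psi_{k-1}^2)&=Q_{k,k}+\tfrac12D(\psi_{k-1}^2\,\delta\xi).
\end{align*}
So $\delta L_1=(-1)^n(Q_{N,0}+Q_{-N,0})$ up to a total derivative. It follows that $L_1$ and $L_2$ both satisfy \eqref{mult} for the system
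\[
\xi_N=0,\qquad\psi_N+\psi_{-N}=0,\qquad\psi_{N-1}+\psi_{-N-1}=0 .
\]
As quadratic forms, their multipliers are $B_1=\chi_0^2+\xi_1^{1-N}\chi_{-1}^2$ and $B_2=(\delta\xi)^2$. The sum $H$ is positive definite, and $P=H^{-1}B_1$ is a projector of rank two. For it
\[
\alpha^1=dv-\psi_1dz-w\,d\xi,\qquad\alpha^2=dw-v\,dz-\psi_{-2}\,d\xi,
\]
and $T=\operatorname{diag}(dz,\,d\xi/\xi_1)$. This is not scalar, so $L_1$ has no representation as in Theorem \ref{T3}(b).

Nor is $P$ a sum of rank-one projectors in $\A^+$. Each of those would give a nonzero form $\gamma=g_1\alpha^1+g_2\alpha^2$ with $\gamma\wedge(d\gamma)^2=0$. Reducing $(d\gamma)^2$ modulo $\alpha$ forces $g_1g_2=0$. But $\alpha^a\wedge(d\alpha^a)^2\ne0$ for $a=1,2$. So the hypothesis on $T$ in Theorem \ref{T3} cannot be dropped, even for a definite Lagrangian and a minimal projector.

\section{Comparison with previous existence conditions and families}\label{sec:4}

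\subsection{Systems}

The two results of Anderson and Thompson \cite{AT} closest to ours may be put as follows.

\medskip\noindent
{\it System \eqref{sys} is locally variational if and only if it carries a closed two-form $\sum_{i+j\le N-1}\theta_i^T\wedge a_{ij}\theta_j$ of maximal rank. For $N\ge4$, its multipliers depend on finitely many constants.}
\medskip

Lemma \ref{L1}, the necessity part of Theorem \ref{T1} and the bound $\dim\M\le m(m+1)/2$ belong to that theory, and we do not claim them as new. To our knowledge, the following points are new.

\noindent
a. Of all the equations $d\sigma_B=0$, only those with indices $(n-1,n,n)$ need to be imposed once (i) and (ii) hold. This is true for every $m$ and every $n\ge2$.

\noindent
b. The multipliers form a Jordan algebra, and the spaces that occur are classified by Theorem \ref{T2} and Corollary \ref{C1}.

\noindent
c. Theorems \ref{T3}--\ref{T5} give normal forms for systems with several Lagrangians.

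Point b fails in order two. For $v_2=w_2=0$, the identity and the Hessian $B$ of $v_1^2w_1/2$ are multipliers, but $B^2$ is not a Hessian. In higher order the multipliers behave like the parallel symmetric tensors of a Riemannian metric, and Eisenhart's splitting theorem for those \cite{Eis} was our model. Section \ref{sec:3} shows two ways in which that analogy breaks down.

\subsection{Scalar equations}

The sixth- and eighth-order families of \cite{CA} have $m=1$ and $n=3,4$, with a Hessian of the product form $c_1(u,\dots,u_{n-1})c_2(u_n)$. Each nondegenerate member is a special case of \eqref{piece} with $t=z$ and $y=u$, and may serve as one of the $\Lambda_i$ in \eqref{fam}.

It is stated in \cite{CA} that these families violate the conditions of Jur\'a\v s. This cannot be so, because those conditions are necessary for every nondegenerate Lagrangian. The expression $I_2$ printed in Appendix B of \cite{CA} equals $-2$ for $u_6=u_4$, the Euler--Lagrange equation of $\frac12(u_3^2+u_2^2)$. As printed, it is therefore not a necessary condition.

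\section{Conclusions}\label{sec:5}

We have obtained an existence criterion for Lagrangians of systems of any size and any even order at least four, and have determined the possible spaces of multipliers. Two Lagrangians with simple real relative spectrum always belong to the family \eqref{fam}. For $m\ge2$, the maximal number of Lagrangians forces linearity.

Theorems \ref{T1} and \ref{T2} hold in every signature. We have not given normal forms when $H^{-1}B$ has nonreal eigenvalues or Jordan blocks, or when $T$ is not scalar. The Dirac example shows that the last case contains Lagrangians arising from hyperbolic partial differential equations.

\appendix

\section{The Algebraic Lemma}\label{app:A}

\begin{lemma}\label{LA}
Let $d\le3n-1$. Let real numbers $p_{ijk}$ be given for $0\le i,j,k<2n$ with $i+j+k=d$, and set $p_{ijk}=0$ if an index is negative. Suppose that
\[
p_{i-1,j,k}+p_{i,j-1,k}+p_{i,j,k-1}=0\qquad(0\le i,j,k<2n,\ \ i+j+k=d+1).
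\]
If $d=3n-1$, suppose also that $p_{n-1,n,n}=p_{n,n-1,n}=p_{n,n,n-1}=0$. Then all $p_{ijk}$ vanish.
\end{lemma}

For $d\le3n-2$ this is an instance of the Lefschetz property of truncated polynomial rings \cite{Sta}. The proof below also covers the borderline degree.

\begin{proof}
Consider
\[
q=\sum p_{ijk}\frac{t_1^{N-1-i}\,t_2^{N-1-j}\,t_3^{N-1-k}}{(N-1-i)!\,(N-1-j)!\,(N-1-k)!}.
\]
It is homogeneous of degree $e=6n-3-d\ge3n-2$. The relations say that $(\partial_{t_1}+\partial_{t_2}+\partial_{t_3})q=0$, so $q=\sum_sq_s(t_2-t_3)^s(t_1-t_3)^{e-s}$. The degree in $t_1$ is less than $N$, so only terms with $s\ge e-N+1$ occur. By symmetry, $q$ is divisible by $\Delta^{e-N+1}$, where $\Delta=(t_1-t_2)(t_2-t_3)(t_3-t_1)$.

If $q\ne0$, then $3(e-N+1)\le e$. This forces $e=3n-2$ and $d=3n-1$. Hence $q=\Delta^M\lambda$, where $M=n-1$ and $\lambda$ is a linear form with coefficient sum zero. These polynomials form an irreducible representation of the symmetric group $S_3$, and the three extra conditions define an invariant subspace. It suffices to show that this subspace is proper.

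Let $c_0$ and $c_1$ be the coefficients of $(t_1t_2t_3)^M$ and $t_1^{M+1}t_2^{M-1}t_3^M$ in $\Delta^M$. The coefficient of $t_1^nt_2^{n-1}t_3^{n-1}$ in $\Delta^M(t_1-t_2)$ is $c_0-c_1$. We show that it is nonzero. By Dixon's identity \cite{Dix}, the coefficient of $(t_1t_2t_3)^{2s}$ in $\Delta^{2s}$ is
\[
\sum_k(-1)^k\binom{2s}k^3=(-1)^s\frac{(3s)!}{(s!)^3}\ne0 .
\]
If $M$ is even, $\Delta^M$ is symmetric and $c_0\ne0$. Translation invariance gives $Mc_0+2(M+1)c_1=0$, so $c_0\ne c_1$. If $M$ is odd, $\Delta^M$ is antisymmetric and $c_0=0$. The coefficient of $(t_1t_2t_3)^{M+1}$ in $\Delta\cdot\Delta^M$ is then $\pm6c_1$, so $c_1\ne0$.
\end{proof}

\section{Proof of Lemma \ref{LB}}\label{app:B}

Expand $d\alpha$ in the coframe $dz,\alpha^{(k)},\beta^{(k)}$. Each monomial has a factor in $I$, because $I$ is integrable. Each also has a factor in $\langle dz,\alpha,\beta\rangle=\langle dz,du\rangle$. Hence
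\[
d\alpha\equiv\sum_{j=1}^{N-1}T_j\wedge\alpha^{(j)}\pmod\alpha
\]
for unique matrices $T_j$ with entries in $\langle dz,\beta\rangle$. From $i_Xd\alpha=\alpha'$ we get $T_1(X)=1$ and $T_j(X)=0$ for $j\ge2$.

Suppose the largest $s$ with $T_s\not\equiv0$ is at least two. Write $T_s=\sum_cS_c\beta^c$ and put $k=N-s$, so that $1\le k\le N-2$.

The inverse of $\sigma$ is a bilinear form $\{\,,\}$ on $I$. By \eqref{sig}, the matrix $\{\alpha^{(i)},\alpha^{(j)}\}$ vanishes for $i+j<N-1$ and is invertible for $i+j=N-1$. Any field $Y$ in $\ker\sigma$ satisfies $\Lie_Y\sigma=0$, so it preserves $I$ and this form. Also
\[
\Lie_Y\alpha\equiv\sum_{j=1}^sT_j(Y)\alpha^{(j)}\pmod\alpha .
\]

Fix $x\in U$ and $b\in\R^{m-r}$. Choose $Y\in\ker\sigma$ near $x$ with $Yz=0$ and $[X,Y]=0$, such that $\beta(Y)=0$ and $\beta'(Y)=b$ at $x$. To do so, prescribe $Y$ on the hypersurface of constant $z$ through $x$ and transport it by the flow of $X$. Differentiating $\{\alpha,\alpha^{(k)}\}=0$ along $Y$ gives
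\[
\{\Lie_Y\alpha,\alpha^{(k)}\}+\{\alpha,\Lie_X^k\Lie_Y\alpha\}=0 .
\]
At $x$ all $T_j(Y)$ vanish, so the first term is zero. For the same reason, the Leibniz rule gives at $x$
\[
\Lie_X^k\Lie_Y\alpha\equiv k\,X\bigl(T_s(Y)\bigr)\alpha^{(N-1)}=k\sum_cb^cS_c\,\alpha^{(N-1)}\pmod{I_{N-2}} .
\]
Since $\{\alpha,\alpha^{(N-1)}\}$ is invertible, $\sum_cb^cS_c(x)=0$. As $x$ and $b$ are arbitrary, $T_s=0$, a contradiction. The lemma follows with $T=T_1$. \qed

\section{Proof of Theorem \ref{T5}}\label{app:C}

Point transformations carry Lagrangians to Lagrangians. For $m$ copies of a self-adjoint equation with leading coefficient one, every constant symmetric matrix is a multiplier. This proves sufficiency.

Now let $\dim\M=m(m+1)/2$. We may choose $H$ positive definite. The self-adjoint matrices generate the full matrix algebra, so by Theorem \ref{T2} the $W_k$ and the curvature matrices are scalar. The latter are also skew-adjoint, so they vanish. Let $\alpha=g\theta_0$ be the column of components of $\theta_0$ in a parallel orthonormal frame. Then $g$ does not depend on $u_{N-1}$, and \eqref{W} gives
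\begin{equation}\label{l0}
\ell_0\alpha=0,\qquad\ell_0=X^N+\sum_{k\le N-2}q_kX^k,
\end{equation}
with scalar $q_k$.

\emph{Step 1: a common structure equation.} Every constant $c\in\R^m\setminus0$ defines a rank-one projector in $\A^+$. By Lemma \ref{LB}, $d(c\cdot\alpha)\equiv\tau_c\wedge(c\cdot\alpha')$ modulo $c\cdot\alpha$, with $\tau_c\in\langle dz,\alpha\rangle$. In particular $d\alpha^a=\nu_a^T\wedge\gamma^a$, where $\nu_a=(\tau_a,\kappa_a)^T$ and $\gamma^a=(\alpha'^a,\alpha^a)^T$.

For $a\ne b$ and $s\ne0$, the form $d(s\alpha^a+\alpha^b)$ vanishes on the subspace $\gamma^b=-s\gamma^a$. There $(\nu_a-\nu_b)^T\wedge\gamma^a=0$. Cartan's lemma gives
\[
\nu_a-\nu_b=M_{ab}\gamma^a-M_{ba}\gamma^b,
\]
with $M_{ab}+sM_{ba}$ symmetric for all $s\ne0$. So each $2\times2$ matrix $M_{ab}$ is symmetric. If $m\ge3$, summing cyclically over three indices shows that $M_{ab}=M_a$ does not depend on $b$. For $m=2$ this is automatic. Hence $(\tau,\kappa)^T=\nu_a-M_a\gamma^a$ does not depend on $a$, and
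\begin{equation}\label{str}
d\alpha=\tau\wedge\alpha'+\kappa\wedge\alpha .
\end{equation}
Since $\tau\in\langle dz,\alpha,\alpha'^a\rangle$ for every $a$, we have $\tau\in\langle dz,\alpha\rangle$. Contracting \eqref{str} with $X$ and with $\partial_{N-1}^c$ gives $\tau(X)=1$ and $\kappa\in\langle\theta_0,\dots,\theta_{N-2}\rangle$.

\emph{Step 2: the form $\kappa$.} Put $h=(N-1)/2$. The exterior derivative of \eqref{l0} is
\[
\ell_0(\tau\wedge\alpha'+\kappa\wedge\alpha)+\sum_kdq_k\wedge\alpha^{(k)}=0 .
\]
Eliminating $\alpha^{(N)}$ and $\alpha^{(N+1)}$ by \eqref{l0} turns this into $\sum_{k<N}\zeta_k\wedge\alpha^{(k)}=0$, with scalar one-forms $\zeta_k$ and
\[
\zeta_{N-1}=\binom N2\tau''+N\kappa'=N(\kappa+h\tau')' .
\]
By Cartan's lemma, each $\zeta_k$ lies in the span of $\alpha^a$ and its Lie derivatives, for every $a$. Since $m\ge2$, all $\zeta_k$ vanish. The form $\kappa+h\tau'$ lies in $\langle\theta_0,\dots,\theta_{N-2}\rangle$, where $\Lie_X$ is injective because it raises the highest index. Therefore $\kappa=-h\tau'$.

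\emph{Step 3: $\tau$ is integrable.} Put $\Phi=d\tau-\tau\wedge\tau'$. Substitute $d\alpha'=(d\alpha)'$ into the exterior derivative of \eqref{str}. This gives $\Phi\wedge\alpha'+(d\kappa-\tau\wedge\kappa')\wedge\alpha=0$, that is,
\begin{equation}\label{Phi}
\Phi\wedge\alpha'^a=h\,\Phi'\wedge\alpha^a\qquad(a=1,\dots,m).
\end{equation}
Thus $\Phi\wedge\alpha^a\wedge\alpha'^a=0$, and every monomial of $\Phi$ contains $\alpha^a$ or $\alpha'^a$ for each $a$. For $m\ge3$ this gives $\Phi=0$.

For $m=2$ it gives $\Phi=\sum_{i,j\le1}f_{ij}(\alpha^1)^{(i)}\wedge(\alpha^2)^{(j)}$. The terms of \eqref{Phi} containing $(\alpha^a)''$ show that only $f_{00}$ can be nonzero. Then \eqref{Phi} reads $(1+h)f_{00}=0$, so again $\Phi=0$.

By Frobenius, $\tau=dt/\rho$ for a function $t(z,u)$ with $\rho=Xt>0$.

\emph{Step 4: linear coordinates.} We have $\tau'\equiv d\rho/\rho$ modulo $dt$. So \eqref{str} gives $d(\rho^h\alpha)\equiv0$ modulo $dt$. Hence $\rho^h\alpha=dy-y_1dt$ for some functions $y,y_1$. Here $dy\in\langle dz,du\rangle$, so $(t,y)$ are point coordinates.

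Write the system in these coordinates as $y_N=f$. The form $dy-y_1dt$ is a scalar multiple of $\alpha$, so by \eqref{l0} it satisfies a linear equation of order $N$ with scalar coefficients. This means that $\partial f/\partial y_k=s_k\cdot1$ for all $k$. Thus $f^a$ depends only on $t$ and the derivatives $y^a_j$, and so does $s_k=\partial f^a/\partial y^a_k$. Since $m\ge2$, each $s_k$ depends on $t$ alone.

Subtract a particular solution, and rescale $y$ by a function of $t$ to remove $s_{N-1}$. The system becomes $m$ copies of one linear equation with $\Gamma=0$. Its multipliers are constant by \eqref{par}, and one of them is invertible. By Step 1 of the proof of Theorem \ref{T1}, the equation is self-adjoint. \qed

\begin{thebibliography}{99}

\bibitem{PUM} Mannheim, P and Davidson, A, Dirac quantization of the Pais--Uhlenbeck fourth order oscillator, Phys. Rev. A 71 (2005) 042110.

\bibitem{CGK} Ghose Choudhury, A, Guha, P and Kudryashov, N, A Lagrangian description of the higher-order Painlev\'e equations, Appl. Math. Comput. 218 (2012) 6612.

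\bibitem{Helm} Helmholtz, H, Ueber die physikalische Bedeutung des Princips der kleinsten Wirkung, J. Reine Angew. Math. 100 (1887) 137.

\bibitem{Dar} Darboux, G, Le\c cons sur la th\'eorie g\'en\'erale des surfaces (Gauthier-Villars, Paris, 1894).

\bibitem{Dou} Douglas, J, Solution of the inverse problem of the calculus of variations, Trans. Amer. Math. Soc. 50 (1941) 71.

\bibitem{Fels} Fels, M, The inverse problem of the calculus of variations for scalar fourth-order ordinary differential equations, Trans. Amer. Math. Soc. 348 (1996) 5007.

\bibitem{Jur} Jur\'a\v s, M, The inverse problem of the calculus of variations for sixth- and eighth-order scalar ordinary differential equations, Acta Appl. Math. 66 (2001) 25.

\bibitem{DZ} Doubrov, B and Zelenko, I, Equivalence of variational problems of higher order, arXiv:1004.1730.

\bibitem{Chan} Chan, H, The multiplier problem of the calculus of variations for scalar ordinary differential equations, arXiv:1710.01428.

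\bibitem{Ran} Alfonso-Rodriguez, R and Roy Choudhury, S, Novel Lagrangian hierarchies, generalized variational ODE's and families of regular and embedded solitary waves, J. Phys. A 53 (2020) 375701.

\bibitem{CA} Roy Choudhury, S and Alfonso-Rodriguez, R, Extensions of the general solution families for the inverse problem of the calculus of variations for sixth- and eighth-order ordinary differential equations, arXiv:2205.04314.

\bibitem{AT} Anderson, I and Thompson, G, The inverse problem of the calculus of variations for ordinary differential equations, Mem. Amer. Math. Soc. no. 473 (1992).

\bibitem{BCD} Bucataru, I, Constantinescu, O and Dahl, M F, A geometric setting for systems of ordinary differential equations, arXiv:1011.5799.

\bibitem{AD} Anderson, I and Duchamp, T, On the existence of global variational principles, Amer. J. Math. 102 (1980) 781.

\bibitem{EDS} Bryant, R, Chern, S S, Gardner, R, Goldschmidt, H and Griffiths, P, Exterior Differential Systems (Springer, New York, 1991).

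\bibitem{Eis} Eisenhart, L P, Symmetric tensors of the second order whose first covariant derivatives are zero, Trans. Amer. Math. Soc. 25 (1923) 297.

\bibitem{Sta} Stanley, R, Weyl groups, the hard Lefschetz theorem, and the Sperner property, SIAM J. Algebraic Discrete Methods 1 (1980) 168.

\bibitem{Dix} Dixon, A C, On the sum of the cubes of the coefficients in a certain expansion by the binomial theorem, Messenger of Math. 20 (1891) 79.

\end{thebibliography}
\end{document}
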